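\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{A short proof of orderability for Dehn fillings near the longitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Herald and Zhang's theorem on orderable Dehn fillings from the Seifert matrix by one application of the implicit function theorem, without gauge theory or character varieties.
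\end{abstract}

\maketitle

Throughout, $M$ is the exterior of a knot in an integral homology $3$-sphere, $\Delta(t)$ is its Alexander polynomial, and $\mu,\lambda\in\pi_1(\partial M)$ are a meridian and the null-homologous longitude. For a reduced fraction $r=p/q$ we write $M(r)$ for the Dehn filling that kills $\mu^p\lambda^q$. A left-orderable group is one that carries a total order preserved by all left translations. This note gives an elementary proof of the following result of Herald and Zhang \cite[Theorem 1]{HZ}.

\begin{thm}\label{main}
Suppose that $M$ is irreducible and that $\Delta(t)$ has a simple root $\xi$ with $|\xi|=1$. Then there is an $a>0$ such that $\pi_1(M(r))$ is left-orderable for all rational $r$ with $0<|r|<a$.
\end{thm}

Culler and Dunfield \cite[Theorems 1.2 and 7.1]{CD} had reached this conclusion under an extra assumption on $M(0)$. In both papers the work lies in finding a path of $SL_2(\R)$ representations which starts at an abelian one and along which the image of $\lambda$ moves. The path goes back to Frohman and Klassen \cite{FK}. Herald and Zhang take it from the local description of the character variety in \cite{HPP}. To see that $\lambda$ moves, they apply Herald's gauge-theoretic results on $SU(2)$ representations \cite{H} and pass from $SU(2)$ to $SL_2(\R)$ along a complex curve of characters. For knots in $S^3$, later work uses intersection numbers to treat certain multiple roots as well: \cite{DR} does so for small knots, and \cite{Liu} for roots of odd order, but without control of $\lambda$. We use none of these results.

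As noted in \cite{HZ}, the slope $0$ can be included when $M(0)$ is prime. The interest of the theorem comes from the $L$-space conjecture \cite{BGW}. Together with known constructions of taut foliations, it confirms the conjecture for the fillings of small slope when the knot lies in $S^3$ or is fibered with pseudo-Anosov monodromy; see \cite{HZ}.

Our argument runs as follows. Conjugation by an elliptic meridian multiplies a complex coordinate by a number $t$ of modulus one. If we let $t$ be an arbitrary complex number, the relations of $\pi_1(M)$ can be solved by the implicit function theorem. To leading order, $\lambda$ then rotates through an angle equal to a signed area, and this area is nonzero because the root is simple. The two sides of a Seifert surface have the same boundary, so multiplication by $t$ preserves the area, which forces $|t|=1$. Thus one nonzero number shows both that the path exists and that $\lambda$ moves.

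Several ingredients are borrowed. The presentation of $\pi_1(M)$ below is the one used by Lin \cite{Lin}. Our rescaling is a form of the passage from Euclidean to hyperbolic geometry in \cite{FK}, carried out as in bifurcation from a simple eigenvalue \cite{CR}. Adding a parameter and then removing it by a conservation law is the device that deduces Lyapunov's center theorem from Hopf's bifurcation theorem \cite{S}. The final step, from representations to orders, follows \cite[Section 7]{CD}.

\medskip

We turn to the proof. Apart from textbook material we quote only the following facts, and they are not needed until the last paragraph.

\begin{thm}\label{quoted}
{\rm (1) (\cite[Theorem 1.1]{BRW})} The fundamental group of a compact, connected, orientable, irreducible $3$-manifold is left-orderable if it has a nontrivial homomorphism to a left-orderable group.
\newline
{\rm (2) (\cite{GL})} If $M$ is irreducible, then at most three of its Dehn fillings are reducible.
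\end{thm}

Choose a Seifert surface $F\subset M$ such that cutting $M$ along $F$ gives a handlebody $N$. To find one, cut along any Seifert surface, give the resulting manifold a handle decomposition without $3$-handles, and slide the endpoints of the cocores of the $2$-handles to the positive side of the surface. Tubing the surface along these arcs removes the $2$-handles and adds $1$-handles, as required.

Let $F$ have genus $g$ and put $n=2g$. Take standard generators $x_1,\dots,x_n$ of $\pi_1(F)$, based on $\partial F$, so that $\partial F$ represents
$$W(x_1,\dots,x_n)=\prod_{j=1}^{g}x_{2j-1}x_{2j}x_{2j-1}^{-1}x_{2j}^{-1}.$$
The boundary of $N$ consists of two copies $F^\pm$ of $F$ and an annulus with core $\lambda$. A meridian through the base point of $F$ becomes an arc across this annulus. Base $N$ at the midpoint of the arc, and use its two halves to regard the copies $x_j^\pm$ of $x_j$ as elements of $\pi_1(N)$. Then
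\begin{equation}\label{long}
\lambda=W(x_1^+,\dots,x_n^+)=W(x_1^-,\dots,x_n^-)\quad\text{in }\pi_1(N),
\end{equation}
and van Kampen's theorem gives
\begin{equation}\label{pres}
\pi_1(M)=\langle\,\pi_1(N),\ \mu\mid \mu x_j^+\mu^{-1}=x_j^-,\ 1\le j\le n\,\rangle .
\end{equation}
We have oriented $\mu$ and $\lambda$ to suit these formulas. This is harmless, since Theorem \ref{main} is symmetric under $r\mapsto -r$.

Let $V$ be the Seifert matrix, $V_{jk}=\lk(x_j^+,x_k)$. Recall that $\Delta(t)=\det(tV-V^T)$ up to a unit, and that the intersection matrix $J=V-V^T$ is, up to an overall sign, block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In particular $J^TJ=I$ and $\xi\ne1$. By Alexander duality, $H_1(N)$ has a basis dual to the $x_k$ under linking. Every automorphism of $\Z^n$ lifts to the free group, so this basis is represented by free generators $y_1,\dots,y_n$ of $\pi_1(N)$. The exponent sum of $y_k$ is then $V_{jk}$ in $x_j^+$ and $V_{kj}$ in $x_j^-$.

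The signed area mentioned above is the real quadratic form
$$Q(z)=\sum_{j=1}^g\im(z_{2j-1}\bar z_{2j})=\pm\tfrac i2\,z^*Jz,\qquad z\in\C^n,$$
where $*$ denotes the conjugate transpose. The simplicity of $\xi$ is used only in the next lemma.

\begin{lem}\label{linear}
Let $u$ be a unit vector in the kernel of $A=\xi V-V^T$. Then
$$A(\C^n)+\C\,Vu=\C^n\qquad\text{and}\qquad Q(Vu)\ne0.$$
\end{lem}

\begin{proof}
Since $A^*=-\bar\xi A$, we also have $A^*u=0$. So in an orthonormal basis beginning with $u$, the first row and column of $A$ vanish. If $A'$ is the remaining block, then
$$\det\big((\xi+s)V-V^T\big)=\det(A+sV)=s\,(u^*Vu)\det A'+O(s^2).$$
As $\xi$ is a simple root, $\det A'\ne0$ and $u^*Vu\ne0$. Hence the image of $A$ is the hyperplane $u^\perp$, which does not contain $Vu$. This proves the first claim. For the second, $Au=0$ says that $Ju=(1-\xi)Vu$, so
\[
|1-\xi|^2\,(Vu)^*J(Vu)=u^*J^TJJu=u^*Ju=(1-\xi)\,u^*Vu\ne0.\qedhere
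\]
\end{proof}

Let $G\cong\widetilde{SL_2(\R)}$ be the universal covering group of $SU(1,1)$. It is left-orderable, since it acts faithfully on the line by increasing homeomorphisms. Identify its Lie algebra $\g$ with $\C\times\R$ by
$$(z,h)\longleftrightarrow\frac12\begin{pmatrix}ih&z\\ \bar z&-ih\end{pmatrix}.$$
Put $R(\theta)=\exp(0,\theta)\in G$ for $\theta\in\R$, and $t\cdot(z,h)=(tz,h)$ for $t\in\C$. Multiplying matrices shows that $\Ad R(\theta)$ is the map $X\mapsto e^{i\theta}\cdot X$, and that the $\R$-coordinate of the bracket $[(z,h),(z',h')]$ is $\im(z\bar z')$. We use the same notation componentwise on $\g^n=\C^n\times\R^n$. By $\log$ we mean the inverse of $\exp$ on a small ball about $0\in\g$.

\begin{prop}\label{path}
There are a $\delta>0$ and continuous functions $\theta:[0,\delta]\to(0,2\pi)$ and $\phi:[0,\delta]\to\R$, with $\phi(0)=0$ and $\phi(\delta)\ne0$, such that for each $\e\in[0,\delta]$ and each $m\in\Z$ some homomorphism $\pi_1(M)\to G$ sends
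$$\mu\mapsto R(\theta(\e)-2\pi m),\qquad\lambda\mapsto R(\phi(\e)).$$
\end{prop}

\begin{proof}
For $\e\in\R$ and $X\in\g^n$, let $\rho_{\e,X}:\pi_1(N)\to G$ be the homomorphism with $y_k\mapsto\exp(\e X_k)$. For $X,Y\in\g^n$ and small $\e\neq 0$, define $P^\pm(\e,X)\in\g^n$ and $C(\e,Y)\in\g$ by
$$P_j^\pm(\e,X)=\e^{-1}\log\rho_{\e,X}(x_j^\pm),\qquad
C(\e,Y)=\e^{-2}\log W(\exp\e Y_1,\dots,\exp\e Y_n).$$
By the Baker--Campbell--Hausdorff formula these maps extend analytically across $\e=0$, with
$$P^+(0,X)=VX,\qquad P^-(0,X)=V^TX,\qquad C(0,Y)=\sum_{j=1}^g[Y_{2j-1},Y_{2j}].$$
Write $c(\e,Y)$ for the $\R$-coordinate of $C(\e,Y)$. Thus $c(0,(z,h))=Q(z)$. Conjugating by $R(\arg t)$ shows that
\begin{equation}\label{equiv}
C(\e,t\cdot Y)=t\cdot C(\e,Y)\quad\text{and}\quad c(\e,t\cdot Y)=c(\e,Y)\qquad\text{if }|t|=1.
\end{equation}

We first solve the equation
\begin{equation}\label{eqn}
t\cdot P^+(\e,X)-P^-(\e,X)=0
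\end{equation}
for $t\in\C$ and $X=(z,h)\in\g^n$. At $\e=0$ its left side is $\big((tV-V^T)z,\,Jh\big)$. This vanishes at $(t,z,h)=(\xi,u,0)$, where its derivative
$$(\dot t,\dot z,\dot h)\longmapsto\big(A\dot z+\dot t\,Vu,\ J\dot h\big)$$
is onto by Lemma \ref{linear}. The implicit function theorem therefore gives a smooth solution $t(\e),X(\e)$ of \eqref{eqn} for small $\e$, with $t(0)=\xi$ and $X(0)=(u,0)$. Put $\rho_\e=\rho_{\e,X(\e)}$ and $Y(\e)=P^+(\e,X(\e))$. Then $Y(0)=(Vu,0)$ and
\begin{equation}\label{sides}
\rho_\e(x_j^+)=\exp\big(\e\,Y_j(\e)\big),\qquad
\rho_\e(x_j^-)=\exp\big(\e\,t(\e)\cdot Y_j(\e)\big).
\end{equation}
Computing $\e^{-2}\log\rho_\e(\lambda)$ from each of the two expressions in \eqref{long}, we find for small $\e\ne0$, and hence also for $\e=0$, that
\begin{equation}\label{same}
C\big(\e,Y(\e)\big)=C\big(\e,t(\e)\cdot Y(\e)\big).
\end{equation}

Next we show that $|t(\e)|=1$. For real $s$ near $1$ let $f(\e,s)=c(\e,s\cdot Y(\e))$. By \eqref{same} and \eqref{equiv},
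$$f(\e,1)=f(\e,|t(\e)|).$$
On the other hand $f(0,s)=s^2Q(Vu)$ and $Q(Vu)\ne0$, so $\partial f/\partial s$ is nonzero on a rectangle about $(0,1)$. On this rectangle $f$ is strictly monotone in $s$. Since $|t(\e)|\to1$ as $\e\to0$, it follows that $|t(\e)|=1$ for all small $\e$.

As $\xi\ne1$, we can now write $t(\e)=e^{i\theta(\e)}$ for small $\e$, with $\theta$ continuous and $0<\theta<2\pi$. By \eqref{sides}, conjugation by $R(\theta(\e)-2\pi m)$ carries each $\rho_\e(x_j^+)$ to $\rho_\e(x_j^-)$. So by \eqref{pres}, $\rho_\e$ extends to $\pi_1(M)$ with this element as the image of $\mu$. By \eqref{same} and \eqref{equiv}, the vector $C(\e,Y(\e))$ is fixed by $t(\e)\ne1$, so its $\C$-coordinate is zero. Hence $\rho_\e(\lambda)=R(\phi(\e))$, where
$$\phi(\e)=\e^2f(\e,1)=\e^2Q(Vu)+O(\e^3).$$
Any sufficiently small $\delta>0$ now has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
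The two functions
$$r_m(\e)=-\frac{\phi(\e)}{\theta(\e)-2\pi m},\qquad m=0,1,$$
are continuous on $[0,\delta]$. They vanish at $0$ and take nonzero values of opposite signs at $\delta$, so their images together cover an interval $(-a,a)$. By Theorem \ref{quoted}(2), we may decrease $a>0$ so that $M(r)$ is irreducible whenever $0<|r|<a$. Given such an $r=p/q$, choose $m$ and $\e$ with $r_m(\e)=r$. The homomorphism of Proposition \ref{path} sends $\mu^p\lambda^q$ to
$$R\big(p(\theta(\e)-2\pi m)+q\phi(\e)\big)=R(0)=1,$$
and so descends to $\pi_1(M(r))$. It is nontrivial, because the image of $\mu$ acts on $\g$ by $e^{i\theta(\e)}\ne1$. By Theorem \ref{quoted}(1), $\pi_1(M(r))$ is left-orderable.
\end{proof}

\begin{thebibliography}{BGW}

\bibitem[BGW]{BGW} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

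\bibitem[BRW]{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier \textbf{55} (2005), 243--288.

\bibitem[CR]{CR} M. Crandall and P. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem[CD]{CD} M. Culler and N. Dunfield, \emph{Orderability and Dehn filling}, Geom. Topol. \textbf{22} (2018), 1405--1457.

\bibitem[DR]{DR} N. Dunfield and J. Rasmussen, \emph{A unified Casson-Lin invariant for the real forms of $SL(2)$}, arXiv:2209.03382.

\bibitem[FK]{FK} C. Frohman and E. Klassen, \emph{Deforming representations of knot groups in $SU(2)$}, Comment. Math. Helv. \textbf{66} (1991), 340--361.

\bibitem[GL]{GL} C. McA. Gordon and J. Luecke, \emph{Reducible manifolds and Dehn surgery}, Topology \textbf{35} (1996), 385--409.

\bibitem[H]{H} C. Herald, \emph{Existence of irreducible representations for knot complements with nonconstant equivariant signature}, Math. Ann. \textbf{309} (1997), 21--35.

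\bibitem[HZ]{HZ} C. Herald and X. Zhang, \emph{A note on orderability and Dehn filling}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2815--2819; arXiv:1807.00742.

\bibitem[HPP]{HPP} M. Heusener, J. Porti and E. Su\'arez Peir\'o, \emph{Deformations of reducible representations of 3-manifold groups into $SL_2(\C)$}, J. Reine Angew. Math. \textbf{530} (2001), 191--227.

\bibitem[Lin]{Lin} X.-S. Lin, \emph{Representations of knot groups and twisted Alexander polynomials}, Acta Math. Sin. (Engl. Ser.) \textbf{17} (2001), 361--380.

\bibitem[Liu]{Liu} Y. Liu, \emph{Deforming abelian elliptic $SL(2,\R)$-representations of knot groups}, arXiv:2510.19748.

\bibitem[S]{S} D. S. Schmidt, \emph{Hopf's bifurcation theorem and the center theorem of Liapunov}, in: The Hopf Bifurcation and Its Applications, Appl. Math. Sci. \textbf{19}, Springer, New York, 1976.

\end{thebibliography}

\end{document}
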